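\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Asymptotic States beyond Fixed Points\\ in One Dimensional Reaction Diffusion with Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nonlinear regime of the real space renormalization group (RSRG) equation of Le Doussal and Monthus for reacting species in a Sinai landscape. The asymptotic states known so far are fixed points, with constant species fractions. We prove that there are others. In the cyclic reaction $A+B\to B$, $B+C\to C$, $C+A\to A$, if one species is initially rare, the three species dominate in turn forever. The successive times of takeover obey $\ln\ln t_{n+1}\simeq(\ln\ln t_n)^2/(2\ln\ln\ln t_n)$. For reactions close to the neutral one we reduce the RG equation exactly to an ordinary differential equation, which we compute to second order. It follows that a weak cyclic reaction loses coexistence from every non symmetric initial composition. It also follows that every hyperbolic attractor, in particular a chaotic one, is an asymptotic state of some reaction with finitely many species. Finally, for the marginal reaction $A+A\to\emptyset$, $B+B\to B$, $A+B\to\emptyset$, a small fraction $b$ of $B$ becomes finite at $T\ln t\sim b^{-\kappa}e^{2/(5b)}$, with $\kappa=1.0467..$ given in closed form. All results concern the effective dynamics defined by the RSRG.
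\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

In low dimension the kinetics of diffusing reactants is governed by fluctuations rather than by rate equations \cite{privman}. Quenched disorder can reinforce this effect. In a one dimensional random force field a particle covers only a distance of order $(\ln t)^2$, and spends most of its time at the bottom of a deep valley \cite{sinai}. Reactions then occur when two valleys merge. The statistics of these mergings is given by a real space renormalization group (RSRG) \cite{flm,review}.

Le Doussal and Monthus \cite{lm} derived from this picture a nonlinear RG equation for an arbitrary binary reaction. They found fixed points at which the density of species $k$ is $p_k^*/(T\ln t)^2$, and they solved the linear stability problem. An eigenvalue $\mu$ of the matrix $\sum_iW^k_{ij}p_i^*$, where $W$ is the reaction matrix, gives a perturbation $(T\ln t)^{-\Phi}$. The exponent solves $U(-2\mu,2+\Phi,2)=0$, with $U$ the confluent hypergeometric function. This describes the large time behaviour near a linearly stable fixed point. Three problems beyond that case are listed as open in the conclusion of Ref.~\cite{lm}:

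(i) the asymptotic state of a cyclic reaction, all of whose simple fixed points are unstable;

(ii) the existence of chaotic asymptotic states;

(iii) the nonlinear evolution near a marginal fixed point, $\mu=1/2$.

To our knowledge they have not been solved since. The difficulty is that the species fractions obey no closed equation, because the content of a valley becomes correlated with its barriers. The ``uniform approximation'' of Ref.~\cite{lm} neglects these correlations, and gives incorrect exponents already at linear order.

Related work treats other aspects. Rigorous results exist for non reacting walkers in a common Sinai landscape \cite{walkers}. The one component form of the RG equation is, after a change of variables, the coalescence equation of Derrida and Retaux \cite{dr}, whose branching process has recently been embedded in the Brownian tree \cite{ds}. Cyclic competition has been studied in rate equations \cite{ml}, on regular binary trees \cite{ulam} and in mean field coalescence \cite{itoh}. Mean field kinetics is known to be able to imitate arbitrary dynamics \cite{universal}. None of these works determines the flow of several species in a disordered landscape.

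Here we answer (ii) and (iii). We answer (i) for all initial compositions close to the boundary of the triangle of compositions, and for all compositions when the cyclic bias is weak.

\subsection{Model}

Particles of finitely many species perform Arrhenius diffusion at temperature $T$ in the same Sinai potential. Two particles $i,j$ which meet are replaced by a state $k$ with probability $W^k_{ij}=W^k_{ji}$. The empty state $k=0$ is counted as a species which leaves its partner unchanged.

In the effective dynamics of the RSRG, all barriers below $\Gamma=T\ln t$ have been eliminated at time $t$. Each remaining valley holds one state and has barriers $\Gamma(1+\eta_1)$ and $\Gamma(1+\eta_2)$. When $\eta_1$ or $\eta_2$ reaches zero, the valley merges with its neighbor and their contents react. We take the landscape at its fixed point, where $\eta_1,\eta_2$ have density $e^{-\eta_1-\eta_2}$ and there are $1/\Gamma^2$ valleys per unit length in suitable units.

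Suppose that at a scale $\Gamma_0$ the joint density of $(k,\eta_1,\eta_2)$ depends only on $k$ and $\eta=\eta_1+\eta_2$. It is shown in Sec.~II~B of Ref.~\cite{lm} that this form is preserved, and that the density $H_k(s,\eta)$, with $s=\ln(\Gamma/\Gamma_0)$, obeys
\begin{equation}
\partial_sH_k={\cal D}H_k+\sum_{i,j}W^k_{ij}\,H_i*H_j,\qquad
{\cal D}=(2+\eta)\partial_\eta+2,\qquad \sum_kH_k=e^{-\eta}.
\label{rg}
\end{equation}
Here $*$ is the convolution on $\eta\ge0$. The concentrations are
\begin{equation}
n_k(t)=\frac{p_k(s)}{(T\ln t)^2},\qquad p_k=\int_0^\infty d\eta\;\eta H_k .
\end{equation}
We call an initial condition \emph{uniform} if $H_k(0,\eta)=p_k(0)e^{-\eta}$, i.e.\ if the species are initially independent of the barriers. As in Ref.~\cite{lm}, Eq.~(\ref{rg}) is our starting point. We analyze it without further approximation, but we do not derive it from the microscopic dynamics.

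The paper is organized as follows. Section~\ref{secbounds} gives two bounds on the evolution of a rare species. They are applied to the cyclic reaction in Section~\ref{seccyclic}. In Section~\ref{secweak} we derive the reduction to an ordinary differential equation. Section~\ref{secex} treats the weak cyclic reaction, chaos and the marginal reaction. Section~\ref{secconc} concludes, and technical steps are given in the appendices. The symbols $c,c_1,c_2,\ldots$ denote positive constants.

\section{RG equation and bounds for a rare species}
\label{secbounds}

\subsection{Integral form and species fractions}

The operator ${\cal D}$ generates the semigroup
\begin{equation}
S_\tau H(\eta)=e^{2\tau}H\big((2+\eta)e^\tau-2\big).
\label{semigroup}
\end{equation}
It carries a mass located at $\eta$ to $(2+\eta)e^{-\tau}-2$, multiplies it by $e^\tau$, and removes it when it reaches the origin. We understand (\ref{rg}) in the integral form
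\begin{equation}
H_k(s+\tau)=S_\tau H_k(s)+\int_0^\tau du\;S_{\tau-u}\sum_{i,j}W^k_{ij}(H_i*H_j)(s+u).
\label{duhamel}
\end{equation}
The iterates of (\ref{duhamel}) starting from zero increase, and their sum over $k$ is bounded by $e^{-\eta}$. They therefore converge to a non negative solution defined for all $s$. It is unique in $L^1$ by Gronwall's inequality.

Let $q_k=\int H_k$ be the fraction of species $k$ among the valleys just being decimated. The first moment of (\ref{rg}) gives \cite{lm}
\begin{equation}
\dot p_k=2\Big(\sum_{i,j}W^k_{ij}p_iq_j-q_k\Big).
\label{moment}
\end{equation}
The uniform approximation consists in setting $q=p$.

For any $0\le H\le e^{-\eta}$ we define $p$ and $q$ in the same way, together with
\begin{equation}
F(R)=\int_R^\infty H,\qquad
Z=\int_0^1du\,F(2e^u-2)=\int_0^\infty d\eta\,H\,\min\{1,\ln(1+\eta/2)\}.
\end{equation}
These quantities satisfy (Appendix~\ref{appbounds})
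\begin{equation}
q\le2\sqrt p,\qquad \frac{p}{5\ln(4/p)}\le Z\le\min\{q,p/2\},\qquad Z\ge F(4).
\label{elementary}
\end{equation}

\subsection{Decay and survival}

Consider one component obeying
\begin{equation}
\partial_sH={\cal D}H+K*H,\qquad 0\le H\le e^{-\eta},\qquad 0\le K(s,\eta)\le2e^{-\eta}.
\label{linear}
\end{equation}
The kernel $K$ describes the partners with which the species survives a merging. The following two bounds are proved in Appendix~\ref{appbounds}.

\emph{Decay bound.} For each $0<\theta<1$ there is an $x_0$ with the following property. Suppose that $\int\eta K\le e^{-x(s)}$ on an interval $[s',s'']$, with $x(s)\ge x_0$. Let $j(s)$ be smooth and non increasing, with $1\le j\le(1-\theta)x/\ln x$. Then
\begin{equation}
\ln p(s'')\le1+j(s')\ln j(s')+\int_{s'}^{s''}ds\,\big(4-j(s)\big).
\label{decay}
\end{equation}

\emph{Survival bound.} For all $\tau>0$ and $R\ge0$,
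\begin{equation}
F(s+\tau,R)\ge\int_0^\tau du\;F(s,2e^u-2)\int_{(2+R)e^\tau}^\infty d\eta\,K(s+u,\eta).
\label{survival}
\end{equation}

The first bound says that when favorable partners have frequency $e^{-x}$, the species decays at a rate at least $x/\ln x$, to leading order. The second will show that this rate is attained.

\section{The cyclic reaction}
\label{seccyclic}

\subsection{Asymptotic state}

Consider the reaction of Sec.~IV~C of Ref.~\cite{lm},
\begin{equation}
A+B\to B,\qquad B+C\to C,\qquad C+A\to A,
\label{cyclic}
\end{equation}
where identical particles coalesce and no valley is empty. Each species obeys (\ref{linear}), and (\ref{moment}) simplifies:
\begin{equation}
K_B=H_B+2H_A,\qquad \dot p_B=2(q_Ap_B-p_Cq_B)\le2p_B,
\label{cycmoment}
\end{equation}
together with cyclic permutations. We shall prove the following.

\emph{There is a $\delta_1>0$ such that, if all $H_k(0,\eta)$ are positive and $\min_kp_k(0)\le\delta_1$, then $\min_kp_k(s)\to0$ and the species dominate in turn, in the order $A,B,C$. More precisely, there are scales $s_n\to\infty$ such that the species dominating on $[s_n,s_{n+1}]$ satisfies}
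\begin{equation}
1-p(s)\le c_1\exp\big(-c_2\min\{s-s_n,\,s_{n+1}-s\}\big),
\label{dominance}
\end{equation}
\emph{and}
\begin{equation}
s_{n+1}=(1+o(1))\,\frac{s_n^2}{2\ln s_n}.
\label{switch}
\end{equation}

Since $s=\ln\ln t+O(1)$, Eq.~(\ref{switch}) is the law announced in the abstract. It differs from the geometric growth of residence times found near an ordinary heteroclinic cycle \cite{ml}. Nor does it follow from the linear theory, in which $C$ disappears from the $A$ phase exponentially fast in $\Gamma$. That theory misses the following effect. While $A$ dominates, a small fraction of $B$ is growing, and a few $C$ particles survive by meeting only $B$ valleys. These survivors fix the duration of the next phase.

\subsection{First step: elimination of the prey}

We first show that if $p_A(0)\ge\alpha>0$, then
\begin{equation}
1-p_A(s)\le\psi(s)+e^{2s}p_B(0),
\label{takeover}
\end{equation}
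where $\psi\le1-\alpha$ depends only on $\alpha$, and $\psi(s)\le e^{-2s^2}$ for large $s$.

Label each valley by the set of species present among its ancestors at $s=0$. The labeled system is again a reaction of the form (\ref{rg}). A valley contains $A$ unless it has a $B$ ancestor or all its ancestors are $C$.

By (\ref{moment}), the fraction of valleys with a $B$ ancestor obeys $\dot p=2p(1-q)\le2p$. This gives the second term of (\ref{takeover}).

The density of valleys with only $C$ ancestors obeys (\ref{linear}) with $K=H$. Its fraction starts at or below $1-\alpha$ and satisfies
\begin{equation}
\dot p=-2q(1-p)\le-\frac{2\alpha p}{5\ln(4/p)}.
\end{equation}
It therefore decreases, and falls below any fixed level in a time depending only on $\alpha$ and that level. Once $p\le e^{-x}$ with $x$ large, apply (\ref{decay}) with $\theta=1/2$ and $j=x/(2\ln x)$ during a time $8\ln x$. This gives
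\[
\ln p\le1+x/2+32\ln x-4x\le-2x .
\]
Iterating, $\ln(1/p)$ reaches the value $x$ in a time $O(\ln^2x)$. This proves (\ref{takeover}).

\subsection{Second step: one period of dominance}
\label{secreign}

Fix $\delta_0=e^{-54}$; any smaller constant would do. Shift the origin of $s$ and suppose that
\begin{equation}
p_A(0)\ge1-\delta_0,\qquad p_B(0)=e^{-2\Lambda},
\label{hyp}
\end{equation}
with $\Lambda$ large. Let $L$ be the first $s$ at which $p_B=1-\delta_0$. We show that
\begin{equation}
L=\Lambda+O(\sqrt\Lambda),\qquad p_A(L)\ge\delta_0/2,\qquad
\ln\frac1{p_C(L)}\ge(1-o(1))\frac{\Lambda^2}{\ln\Lambda}.
\label{reign1}
\end{equation}
If in addition $p_C(0)\ge\delta_0/2$, we show that
\begin{equation}
\ln\frac1{p_C(L)}\le(1+o(1))\frac{\Lambda^2}{\ln\Lambda}.
\label{reign2}
\end{equation}
The error terms are uniform in the initial profiles.

\subsubsection{Decay of $C$}

For $s\ge\sqrt\Lambda$, Eq.~(\ref{takeover}) gives
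\[
\int\eta K_C=p_C+2p_B\le2(1-p_A)\le4e^{-2(\Lambda-s)}.
\]
Fix a small $\theta$. On $\sqrt\Lambda\le s\le(1-\theta)\Lambda$ we may use (\ref{decay}) with
\[
x=2(\Lambda-s)-\ln4,\qquad j=2(1-2\theta)\frac{\Lambda-s}{\ln\Lambda}.
\]
It yields $\ln p_C(s)\le O(\Lambda)-\int_{\sqrt\Lambda}^sj$. For larger $s$ we use $\dot p_C\le2p_C$. The integral is of order $\Lambda^{3/2}/\ln\Lambda$ already at $s=2\sqrt\Lambda$, so that
\begin{align}
p_C(s)&\le e^{-10\Lambda} &&\text{for } 2\sqrt\Lambda\le s\le3\Lambda,\label{Csmall}\\
\ln p_C(s)&\le-(1-O(\theta))\,\Lambda^2/\ln\Lambda &&\text{for } (1-\theta)\Lambda\le s\le3\Lambda.\label{Ctiny}
\end{align}
For $s\le2\sqrt\Lambda$, Eq.~(\ref{takeover}) gives $p_C\le2\delta_0$.

\subsubsection{Growth of $B$}

Since $K_B\ge e^{-\eta}-H_C$, we have $\int_Y^\infty K_B\ge e^{-Y}-p_C$ for $Y\ge1$. The survival bound then gives, for $0<\tau\le1$,
\begin{equation}
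F_B(s+\tau,R)\ge\frac\tau2\,e^{-(2+R)e}\,Z_B(s),
\label{Btail}
\end{equation}
provided $p_C\le\frac12e^{-(2+R)e}$ on $[s,s+\tau]$. By the choice of $\delta_0$ this condition holds for $R\le17$ throughout $[0,3\Lambda]$. By (\ref{Csmall}) it holds for $R\le\Lambda$ throughout $[2\sqrt\Lambda,3\Lambda]$.

Taking $R=4$ gives $Z_B(s+1)\ge cZ_B(s)$. At $\tau_0=\lceil2\sqrt\Lambda\rceil$ we therefore have, using (\ref{elementary}),
\[
p_B(\tau_0)\ge e^{-2\Lambda-O(\sqrt\Lambda)}.
\]
For $\tau_0\le s\le\min\{L,3\Lambda\}$ we have $p_A\ge\delta_0/2$, and (\ref{elementary}) gives $q_A\ge\max\{c_3,1-2\sqrt{p_B+p_C}\}$. As long as $p_B\ge e^{-3\Lambda}$, Eqs.~(\ref{cycmoment}) and (\ref{Csmall}) imply
\begin{equation}
\frac{d\ln p_B}{ds}\ge\max\{2c_3,\,2-4\sqrt{p_B}\}-O(e^{-5\Lambda}).
\label{Bgrowth}
\end{equation}
Thus $p_B$ increases, the condition $p_B\ge e^{-3\Lambda}$ persists, and
\[
L\le\tau_0+\tfrac12\ln(1/p_B(\tau_0))+O(1)\le\Lambda+O(\sqrt\Lambda).
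\]
Conversely, $\dot p_B\le2p_B$ gives $L\ge\Lambda-1$. Together with (\ref{Ctiny}), in which $\theta$ is arbitrary, this proves (\ref{reign1}).

Equation (\ref{Bgrowth}) also gives $p_B(s)\le e^{-c_3(L-s)}$ for $\tau_0\le s\le L$, while $p_B\le e^{-\Lambda}$ before $\tau_0$. Combining this with (\ref{takeover}) and (\ref{Csmall}), we obtain (\ref{dominance}) on $[0,L]$. Moreover $\min\{p_B,p_C\}\le e^{-\Lambda}$ on this whole interval.

\subsubsection{Survival of $C$}

Integrating $\dot p_B\le2p_B$ backwards from $L$ gives $p_B(s)\ge\frac12e^{-2(L-s)}$. With (\ref{elementary}) and (\ref{Btail}), this becomes
\begin{equation}
\ln F_B(s,R)\ge-2(L-s)-eR-O(\ln\Lambda).
\label{Btail2}
\end{equation}
It is valid for $R\le17$ when $1\le s\le L$, and for $R\le\Lambda$ when $\tau_0+1\le s\le L$. Since $K_C\ge H_B$, the survival bound with $R=4$ gives, for any $h\ge1$,
\begin{equation}
Z_C(s+h)\ge Z_C(s)\min_{0\le u\le1}F_B(s+u,6e^h).
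\label{step}
\end{equation}
We now divide $[0,L]$ into three parts.

On $[0,1]$ we use (\ref{survival}) directly, with (\ref{Btail}) and $6e<17$:
\[
Z_C(1)\ge cZ_B(0)\int_0^1du\;u\,F_C(0,2e^u-2)\ge\frac c2Z_B(0)Z_C(0)^2\ge e^{-O(\Lambda)}.
\]
The second inequality uses $0\le F_C\le1$, and the third uses $p_C(0)\ge\delta_0/2$.

On $[1,\tau_0+1]$ we use (\ref{step}) with $h=1$. Each step lowers $\ln Z_C$ by $O(\Lambda)$, for a total of $O(\Lambda^{3/2})$.

We cut $[\tau_0+1,L]$ into equal steps of length $h=\ln\Lambda-\ln\ln\Lambda+o(1)$. By (\ref{Btail2}), the step starting at $s$ lowers $\ln Z_C$ by at most $2(L-s)+O(\Lambda/\ln\Lambda)$. The sum over these steps is at most
\[
\frac{L^2}{h}+O\Big(\frac{\Lambda^2}{\ln^2\Lambda}\Big)=(1+o(1))\frac{\Lambda^2}{\ln\Lambda}.
\]
Since $p_C\ge2Z_C$, this proves (\ref{reign2}).

\subsection{Iteration}

By (\ref{reign1}), the hypothesis (\ref{hyp}) holds again at $s=L$, with $(B,C,A)$ in the roles of $(A,B,C)$ and with $\Lambda'=\frac12\ln(1/p_C(L))$. The additional hypothesis needed for (\ref{reign2}) now holds automatically. Also $\Lambda'$ is finite, since (\ref{duhamel}) preserves strict positivity.

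Choose $\Lambda_0$ so large that Section~\ref{secreign} applies, and gives $\Lambda'\ge2\Lambda$, for all $\Lambda\ge\Lambda_0$. The step can then be repeated indefinitely. The durations satisfy
\[
L_{n+1}=(1+o(1))\frac{L_n^2}{2\ln L_n}.
\]
Since $s_{n+1}=s_n+L_n=(1+o(1))L_n$, this is (\ref{switch}).

It remains to start the iteration. Let $B$ be the rarest species, and set $\alpha=e^{-2\Lambda_0}$. If $p_A(0)<\alpha$, then $p_C(0)\ge1-2\alpha\ge1-\delta_0$, and (\ref{hyp}) holds at once for the order $(C,A,B)$. If $p_A(0)\ge\alpha$, choose $\tau$ with $\psi(\tau)\le\delta_0/2$, and then $\delta_1$ with $e^{2\tau}\delta_1\le\alpha$. By (\ref{takeover}), the hypothesis (\ref{hyp}) holds at $s=\tau$ with $\Lambda\ge\Lambda_0$. This completes the proof.

\section{Exact reduction for weak reactions}
\label{secweak}

We now consider systems without empty valleys, and reactions
\begin{equation}
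W^k_{ij}=(1-\epsilon)\frac{\delta_{ki}+\delta_{kj}}2+\epsilon V^k_{ij},
\label{weak}
\end{equation}
where $V$ is any reaction matrix on the occupied states. For $\epsilon=0$ the reaction is neutral: one reactant, chosen at random, survives. Perturbing around a neutral rule is an idea familiar from voter models \cite{cdp}. We set
\[
Q^k_{ij}=V^k_{ij}-\frac{\delta_{ki}+\delta_{kj}}2,\qquad
Q(x,y)_k=\sum_{i,j}Q^k_{ij}x_iy_j,\qquad v(x)=Q(x,x).
\]
Thus $\dot x=v(x)$ is the mean field rate equation for the fractions in the reaction $V$. The result of this section is the following.

\emph{Fix $V$ and an integer $r\ge3$. For small $\epsilon$ there is a vector field on a neighborhood of the simplex of compositions,}
\begin{equation}
B_\epsilon=\frac52\,\epsilon\,v-\beta\,\epsilon^2\,(v\cdot\nabla)v+O(\epsilon^3)\quad\text{in }C^r,\qquad
\beta=\frac12+\frac34e^2E_1(2)=0.7709..,
\label{reduced}
\end{equation}
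\emph{and a map $\vartheta_\epsilon$, equal to the identity up to $O(\epsilon)$ in $C^1$, such that every uniform initial condition evolves as}
\begin{equation}
p(s)=x(s)+O(e^{-s/2}),\qquad \dot x=B_\epsilon(x),\qquad x(0)=\vartheta_\epsilon(p(0)).
\label{tracking}
\end{equation}

Here $E_1$ is the exponential integral. The field $B_\epsilon$ is exact, and (\ref{tracking}) holds for all $s$ at fixed $\epsilon$. The uniform approximation would give $2\epsilon v$ instead.

\subsection{First step: slow and fast variables}

Equation (\ref{rg}) becomes
\begin{equation}
\partial_sH={\cal L}H+\epsilon\,Q(H*H),\qquad {\cal L}H={\cal D}H+e^{-\eta}*H,
\end{equation}
where $Q(H*H)_k=\sum Q^k_{ij}H_i*H_j$. Introduce
\begin{equation}
m=\int_0^\infty d\eta\,\frac{\eta(2+\eta)}4H,\qquad G=(\partial_\eta+1)H.
\end{equation}
Since $\eta(2+\eta)e^{-\eta}/4$ is a probability density, $m$ lies in the simplex. The inverse transformation is
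\begin{equation}
H=\big(m-\ell(G)\big)e^{-\eta}+e^{-\eta}*G,\qquad \ell(G)=\int_0^\infty d\eta\,(1+\eta/2)^2G,
\label{inverse}
\end{equation}
and the physical fractions are $p=m-\frac14\int\eta^2G$.

These variables split the linear problem exactly. Indeed, $\omega=\eta(2+\eta)$ satisfies
\[
-\partial_\eta[(2+\eta)\omega]+2\omega+\int_0^\infty dy\,e^{-y}\omega(\eta+y)=0,\qquad\omega(0)=0,
\]
so that $m$ is conserved by ${\cal L}$. Moreover $(\partial_\eta+1){\cal L}H={\cal A}G$, with ${\cal A}=(2+\eta)\partial_\eta+3$. Hence
\begin{equation}
\dot m=\epsilon f(m,G),\qquad \partial_sG={\cal A}G+\epsilon g(m,G),
\label{system}
\end{equation}
with
\[
f=\int d\eta\,\frac{\eta(2+\eta)}4Q(H*H),\qquad g=Q(H|_{\eta=0},H)+Q(G*H).
\]

We work in the Hilbert space ${\cal Y}$ with norm $\|G\|^2=\int(2+\eta)^7|G|^2$. Weighted spaces have been used in a similar way for other equations in scaling variables \cite{gallay}. Since $e^{\tau{\cal A}}=e^\tau S_\tau$, a change of variable in (\ref{semigroup}) gives
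\begin{equation}
\|e^{\tau{\cal A}}G\|\le e^{-\tau}\|G\|.
\label{gap}
\end{equation}
By the Cauchy--Schwarz inequality, $\int(2+\eta)^2|G|\le c\|G\|$. Convolution is bounded on ${\cal Y}$, by Young's inequality and
\[
(2+y+y')^{7/2}\le c\big[(2+y)^{7/2}+(2+y')^{7/2}\big].
\]
Thus $f$ and $g$ are bounded quadratic maps of $(m,G)$.

\subsection{Second step: invariant manifold}

In view of (\ref{gap}), the center manifold theorem applies to (\ref{system}). It gives an invariant graph $G=\sigma(m,\epsilon)$, as differentiable as we wish in both variables, with $\sigma(m,0)=0$. Every solution with $G(0)=0$ converges at rate $e^{-s/2}$ to one particular orbit on this graph. The starting point of that orbit is a $C^1$ function of $p(0)$, close to the identity. Details are in Appendix~\ref{appmanifold}.

We now expand in $\epsilon$. Since $g(m,0)=v(m)e^{-\eta}$, invariance of the graph gives $\sigma=\epsilon\,v(m)\gamma(\eta)+O(\epsilon^2)$, where $\gamma$ is the solution in ${\cal Y}$ of ${\cal A}\gamma=-e^{-\eta}$:
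\begin{equation}
\gamma(\eta)=\frac{\eta^2+6\eta+10}{(2+\eta)^3}\,e^{-\eta}.
\label{gamma}
\end{equation}
By (\ref{inverse}), on the graph
\[
H=me^{-\eta}+\epsilon\,v(m)\Theta+O(\epsilon^2),\qquad \Theta=e^{-\eta}*\gamma-\ell(\gamma)e^{-\eta}.
\]
For any $\phi$, the $m$ component of $e^{-\eta}*\phi$ is $\ell(\phi)$. Since $\ell(e^{-\eta})=5/2$, we obtain
\begin{equation}
\dot m=\frac52\,\epsilon\,v(m)+2\epsilon^2\ell(\Theta)\,Q(m,v(m))+O(\epsilon^3).
\end{equation}
Here $2Q(m,v)=(v\cdot\nabla)v$, and $\ell(\Theta)=-\beta$ is computed in Appendix~\ref{appbeta}.

Finally we use $x=m-\frac14\int\eta^2\sigma$, the value of $p$ on the graph, as coordinate. To first order $x-m$ is a constant multiple of $\epsilon v(m)$. This is a shift along the flow of $v$, which leaves the first two orders of the equation unchanged. This proves (\ref{reduced}) and (\ref{tracking}).

As a check, linearizing (\ref{reduced}) gives $-\Phi=\frac52(2\mu-1)-\beta(2\mu-1)^2+\dots$ near $\mu=1/2$. Even at $\mu=2/3$ these two terms give $0.748$, to be compared with the value $0.761$ of Ref.~\cite{lm}.

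\section{Examples of processes}
\label{secex}

\subsection{Weak cyclic reaction}

Take for $V$ the reaction (\ref{cyclic}), so that the stronger species wins with probability $(1+\epsilon)/2$. Then $v_k=x_k\rho_k$, where $\rho_k=x_{k-1}-x_{k+1}$ and $k=A,B,C$ is taken modulo 3.

The subspaces $H_k=0$ are invariant, so that $(B_\epsilon)_k$ vanishes on $x_k=0$. Therefore $I=\sum_k\ln x_k$ has a derivative $\dot I=\sum_k(B_\epsilon)_k/x_k$ which is of class $C^2$ up to the boundary.

The first order term of $\dot I$ vanishes, because $\sum_k\rho_k=0$. At second order, $((v\cdot\nabla)v)_k/x_k=\rho_k^2+v_{k-1}-v_{k+1}$. The sum over $k$ is $3|x-x^*|^2$, where $x^*=(\frac13,\frac13,\frac13)$. The remainder is $O(\epsilon^3)$ in $C^2$, and by cyclic symmetry it vanishes at $x^*$ together with its gradient. Hence, uniformly on the triangle,
\begin{equation}
\frac d{ds}\ln(x_Ax_Bx_C)=-3\beta\epsilon^2\,(1+O(\epsilon))\,|x-x^*|^2 .
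\label{lyapunov}
\end{equation}

Every interior orbit other than $x^*$ thus tends to the boundary. The vertices are saddles whose stable and unstable manifolds are the edges, so that the orbit accumulates on the whole boundary. The map $\vartheta_\epsilon$ is injective, fixes $x^*$, and preserves the edges and the interior. We conclude:

\emph{For small $\epsilon$, every uniform initial condition containing the three species, other than the symmetric one, is attracted to the cycle $A\to B\to C\to A$.}

None of the closed orbits of the uniform approximation survives.

\subsection{Periodic and chaotic asymptotic states}

By a hyperbolic attractor we mean a compact, transitive, uniformly hyperbolic invariant set which attracts a neighborhood. Stable limit cycles are examples, and so is the suspension of the Smale--Williams solenoid, which is chaotic. Such attractors persist under $C^1$ small perturbations of the vector field, up to a homeomorphism taking orbits to orbits \cite{hyperbolic}. We show the following.

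\emph{Let $\Omega$ be a hyperbolic attractor of a smooth flow in $\mathbb R^d$. There is a reaction with finitely many species whose field $B_\epsilon$ has a hyperbolic attractor $\Omega'$ equivalent to $\Omega$. For a non empty open set of uniform initial conditions, the fractions $(T\ln t)^2n_k(t)$ converge to an orbit attracted to $\Omega'$, with an error $O((\ln t)^{-1/2})$.}

By (\ref{reduced}) it suffices to realize $\Omega$ in a rate equation $\dot x=v(x)$. As in other realization theorems \cite{universal}, we use a separation of time scales.

Place a neighborhood of $\Omega$ in the interior of the simplex of probability vectors $z$ on $d+1$ letters. Cut off the vector field outside this neighborhood, and multiply it by a small constant. We obtain a smooth field $E$ such that $z+E(z)$ is always a probability vector.

A species will be a letter $a$ together with a memory $w=(w_1,\ldots,w_N)$ of $N$ letters. Let $\xi(w)$ be the vector of letter frequencies in $w$. The reaction $V$ is as follows. One reactant $(a;w)$ is chosen at random; let $a'$ be the letter of the other. The product is
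\[
(a'';\,a',w_1,\ldots,w_{N-1}).
\]
With probability $1-\zeta$ we take $a''=a$. With probability $\zeta$ we draw $a''$ from the distribution $\xi(w)+E(\xi(w))$.

Let $z$ be the marginal of $x$ on the letter $a$. The rate equation implies
\begin{equation}
\dot z=\zeta\Big(\sum_{a,w}x_{a,w}\big[\xi(w)+E(\xi(w))\big]-z\Big).
\label{slow}
\end{equation}
For $\zeta=0$, $z$ is constant and $\dot x=({\cal T}_z-1)x$, where the linear map ${\cal T}_z$ pushes a new letter of law $z$ into the memory. After $N$ applications the old memory is lost. Thus the product distributions $z^{\otimes(N+1)}$ form a manifold of equilibria, and ${\cal T}_z^N=0$ on perturbations with zero letter marginal. All transverse eigenvalues are therefore equal to $-1$.

By Fenichel's theorem \cite{fenichel}, for small $\zeta$ this manifold persists over a neighborhood of $\Omega$ as a normally attracting, locally invariant manifold, at distance $O(\zeta)$ in $C^1$. On it, (\ref{slow}) becomes
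\begin{equation}
\dot z=\zeta\big(E_N(z)+O(\zeta)\big),\qquad E_N(z)=\sum_wE(\xi(w))\prod_{i=1}^Nz_{w_i}.
\end{equation}
The Bernstein polynomial $E_N$ tends to $E$ in $C^1$. This follows from the law of large numbers, since its derivatives along the simplex are averages of difference quotients of $E$.

We now choose $N$ large, then $\zeta$ small, then $\epsilon$ small. The attractor persists successively in $E_N$, in $v$ and in $2B_\epsilon/(5\epsilon)$. It lies in the interior of the simplex of species, so the preimage of its basin under $\vartheta_\epsilon$ is open and non empty. The statement follows from (\ref{tracking}).

Chaos is then typical within this open set. Suppose $\Omega$ is neither a point nor a periodic orbit. By the theorem of Bowen and Ruelle \cite{br}, almost every point of the basin of $\Omega'$ has time averages given by one invariant measure, which has positive entropy. Since $\vartheta_\epsilon$ is a $C^1$ diffeomorphism onto its image, the same holds for the averages of $p(s)$ over $s\simeq\ln\ln t$, for almost every initial composition in the open set.

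\subsection{Reaction with a marginal fixed point}

Consider finally the reaction of Sec.~IV~B of Ref.~\cite{lm},
\begin{equation}
A+A\to\emptyset,\qquad B+B\to B,\qquad A+B\to\emptyset,
\end{equation}
near its marginal fixed point $p_A=p_0=1/2$. In terms of $H_B$ and $J=2H_0-e^{-\eta}$, Eq.~(\ref{rg}) reads exactly
\begin{equation}
\partial_sH_B={\cal L}H_B+H_B*(H_B+J),\qquad
\partial_sJ={\cal D}J+J*J-2H_B*H_B .
\end{equation}

We describe $H_B$ by $(m,G)$ as before. For $J$ we use the norm $(\|J\|^2+\|\partial_\eta J\|^2)^{1/2}$. In this norm $S_\tau$ contracts by $e^{-\tau}$, and convolution is bounded. The only slow variable is thus the number $m$. Appendix~\ref{appmanifold} gives a local invariant manifold, tangent to the $m$ axis, on which
\begin{equation}
G=m^2\gamma+O(m^3),\qquad J=-2m^2e^{-\eta}+O(m^3).
\end{equation}
The second relation follows from ${\cal D}e^{-\eta}=-\eta e^{-\eta}$. Inserting $H_B=me^{-\eta}+m^2\Theta+O(m^3)$, we find on the manifold
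\begin{equation}
\dot m={\cal R}(m)=\frac52m^2-(5+2\beta)m^3+O(m^4).
\label{marginal}
\end{equation}

Start from a uniform condition with $p_B(0)=b\ll1$ and $p_0(0)=\frac12+O(b)$. The distance $\Delta$ to the manifold is $O(be^{-s/2})$, and it changes $\dot m$ by $O(m\Delta+\Delta^2)$. As long as $m\ge b/2$ we therefore have $\dot m/{\cal R}(m)=1+O(e^{-s/2})$, that is,
\[
\int_b^{m(s)}\frac{dm}{{\cal R}(m)}=s+O(1).
\]
For small $b$ this relation itself keeps $m$ above $b/2$. Since $p_B=m+O(m^2+\Delta)$, the fraction $p_B$ reaches any fixed small level at
\begin{equation}
\ln\frac{\Gamma}{\Gamma_0}=\frac2{5b}+\kappa\ln\frac1b+O(1),\qquad
\kappa=\frac4{25}(5+2\beta)=\frac{24+6e^2E_1(2)}{25}=1.0467..
\label{escape}
\end{equation}
The uniform approximation gives $1/(2b)$ for the leading term \cite{lm}. It thus overestimates $T\ln t$ by a factor exponentially large in $1/b$.

\section{Conclusion}
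\label{secconc}

We have shown that fixed points do not exhaust the asymptotic states of reaction diffusion in the Sinai landscape. The total number of valleys always decays as $(\ln t)^{-2}$. Their composition, however, can switch forever between pure phases, oscillate periodically in $\ln\ln t$, or be chaotic. Table~\ref{table} compares the results with those of Ref.~\cite{lm}.

Several questions remain. For the full strength reaction (\ref{cyclic}), we have proved attraction to the cycle only when one species is, at some stage, sufficiently rare. Equation (\ref{lyapunov}) suggests that every non symmetric composition reaches this region, but we have not excluded another attractor. Our construction of chaos uses many species, and the smallest possible number is unknown. Finally, we have not estimated the corrections to the effective dynamics. They deserve particular attention for (\ref{switch}), which is controlled by rare valleys.

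\begin{table}[h]
\caption{Summary of the results, with $s=\ln(\Gamma/\Gamma_0)$ and $\Gamma=T\ln t$.}
\label{table}
\begin{tabular}{l||l|l}
Reaction & Ref.~\cite{lm} & This work\\ \hline\hline
cyclic & asymptotic state open & attracting cycle, $s_{n+1}\simeq s_n^2/(2\ln s_n)$\\ \hline
weak & $\dot p=2\epsilon v$ (approximate) & exact reduction, Eqs.~(\ref{reduced}), (\ref{tracking})\\ \hline
weak cyclic & closed orbits (approximate) & loss of coexistence, Eq.~(\ref{lyapunov})\\ \hline
many species & chaos open & every hyperbolic attractor occurs\\ \hline
marginal & $\Gamma\sim e^{1/(2b)}$ (approximate) & $\Gamma\sim b^{-\kappa}e^{2/(5b)}$
\end{tabular}
\end{table}

\appendix

\section{Proof of the bounds}
\label{appbounds}

\subsection{Elementary inequalities}

Splitting the integral at $\eta=\sqrt p$ gives $q\le2\sqrt p$. The bounds $Z\le\min\{q,p/2\}$ and $Z\ge F(4)$ follow from $\ln(1+\eta/2)\le\eta/2$ and $2e-2<4$.

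For the remaining one, set $R=2\ln(4/p)$. Then $\int_R^\infty\eta H\le(1+R)e^{-R}\le p/2$. On $[0,R]$, concavity gives $\min\{1,\ln(1+\eta/2)\}\ge0.8\,\eta/R$. Hence $Z\ge0.4\,p/R$.

\subsection{Decay bound}

Let $M_j=\int(1+\eta)^jH$ with $j\ge1$, so that $p\le M_j\le e\,j^j$. In (\ref{linear}) the flux through $\eta=0$ can only decrease $M_j$. Using $2+\eta\ge1+\eta$ and $1+y+y'\le(1+y)(1+y')$, we get, at fixed $j$,
\begin{equation}
\dot M_j\le\Big(1-j+\int_0^\infty dy\,(1+y)^jK(y)\Big)M_j .
\end{equation}
Split the integral into three ranges.

For $y\le1/x$ we have $(1+y)^j\le e$ and $K\le2$. The contribution is at most $2e/x$.

For $1/x\le y\le3x$ we use $1\le xy$. The contribution is at most $x(1+3x)^je^{-x}$, which tends to zero because $j\le(1-\theta)x/\ln x$.

For $y\ge3x$ and $x$ large we have $j\ln(1+y)\le y/2$. The contribution is at most $4e^{-3x/2}$.

Each contribution is below 1 for $x\ge x_0(\theta)$, so that $\dot M_j\le(4-j)M_j$. Since $M_j$ increases with $j$, the inequality remains true when $j$ decreases with $s$. Integration gives (\ref{decay}).

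\subsection{Survival bound}

All terms in the integral form of (\ref{linear}) are non negative, and $H(s+u)\ge S_uH(s)$. Therefore
\[
H(s+\tau)\ge\int_0^\tau du\;S_{\tau-u}\big[K(s+u)*S_uH(s)\big].
\]
The total mass of $S_uH(s)$ is at least $F(s,2e^u-2)$. Keep only the part of $K$ with $\eta\ge(2+R)e^\tau$. The convolution is then supported beyond $(2+R)e^\tau$. The operator $S_{\tau-u}$ leaves it beyond $R$ and does not decrease its mass. This is (\ref{survival}).

\section{Invariant manifold and convergence to it}
\label{appmanifold}

We use the following form of the center manifold theorem \cite{center}. Consider
\begin{equation}
\dot m=\hat f(m,y),\qquad \dot y={\cal A}y+\hat g(m,y),
\label{abstract}
\end{equation}
with $m$ finite dimensional and $y$ in a Hilbert space. Assume that ${\cal A}$ generates a strongly continuous semigroup of norm at most $e^{-\tau}$. Assume that $\hat f,\hat g$ and all their derivatives are bounded. Given an integer $r'$, suppose that the Lipschitz constant $\varrho$ of $(\hat f,\hat g)$ is small enough. Then the orbits on which $y$ is bounded for all real $s$ form a graph $y=\sigma(m)$. The function $\sigma$ has Lipschitz constant at most 1, and bounded continuous derivatives up to order $r'$.

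For any solution, set $\Delta=y-\sigma(m)$. Subtracting the invariance equation of the graph gives
\begin{align}
\dot\Delta&={\cal A}\Delta+{\cal N}(m,\Delta),\label{Delta}\\
{\cal N}&=\hat g(m,\sigma+\Delta)-\hat g(m,\sigma)-D\sigma\big[\hat f(m,\sigma+\Delta)-\hat f(m,\sigma)\big].\nonumber
\end{align}
Since $\|{\cal N}\|\le2\varrho\|\Delta\|$, Gronwall's inequality yields $\|\Delta(s)\|\le e^{-(1-2\varrho)s}\|\Delta(0)\|$.

For the marginal reaction we take $y=(G,J)$, and cut off the quadratic terms outside a small ball. This makes $\varrho$ small and gives the statements used in the text.

For weak reactions we take $y=G$, and work in the invariant space $\sum_km_k=1$, $\sum_kG_k=0$. We multiply $f$ and $g$ by a smooth scalar cutoff, symmetric in the species, equal to 1 for $m$ near the simplex and $\|G\|\le1$. We also write $\epsilon=\epsilon_0\lambda$ and add $\lambda$, with $\dot\lambda=0$ and its own cutoff, to the slow variables. Then $\varrho=O(\epsilon_0)$. Taking $r'=r+3$ makes $\sigma$ regular enough in $(m,\epsilon)$ for the expansion (\ref{reduced}).

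The characterization by bounded orbits shows that $\sigma$ respects the symmetries of the reaction and any invariant subspace $H_k=0$. A solution with $G(0)=0$ has $\|G\|=O(\epsilon)$ by (\ref{gap}), and $m$ in the simplex. It therefore never feels the cutoff.

Let $\varphi_s$ be the flow on the graph, and let $\partial$ denote a derivative with respect to $p(0)=m(0)$. The first two derivatives of $\varphi_{\pm s}$, as well as $\partial m(s)$, are bounded by $ce^{O(\epsilon)s}$. Initially $\Delta$ and $\partial\Delta$ are $O(\epsilon)$. Differentiating (\ref{Delta}), and using $D_m{\cal N}=O(\epsilon\|\Delta\|)$, we obtain
\[
\|\Delta(s)\|+\|\partial\Delta(s)\|\le c\,\epsilon\,e^{-(1-O(\epsilon))s}.
\]
Consequently the integral in
\begin{equation}
m_\infty=\lim_{s\to\infty}\varphi_{-s}(m(s))
=p(0)+\epsilon\int_0^\infty ds\,D\varphi_{-s}(m(s))\big[f(m,\sigma+\Delta)-f(m,\sigma)\big]
\end{equation}
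converges together with its derivative $\partial$, and $m_\infty-p(0)=O(\epsilon^2)$ in $C^1$. The tail of the same integral gives $|m(s)-\varphi_s(m_\infty)|\le c\,\epsilon^2e^{-s/2}$. Expressing $m_\infty$ in the coordinate $x$ defines $\vartheta_\epsilon$, and proves (\ref{tracking}).

\section{The constant $\beta$}
\label{appbeta}

One has $\ell(e^{-\eta}*\gamma)=\frac14\int(\eta^2+6\eta+10)\gamma$. Subtracting $\frac52\ell(\gamma)$ gives
\[
\ell(\Theta)=-\int_0^\infty d\eta\,\Big(\eta+\frac38\eta^2\Big)\gamma(\eta).
\]
Using (\ref{gamma}) and setting $w=2+\eta$,
\[
\beta=-\ell(\Theta)=\frac18\int_0^\infty d\eta\,e^{-\eta}\Big(3w+2-\frac6w-\frac{16}{w^2}-\frac8{w^3}\Big).
\]
Let ${\cal E}=\int e^{-\eta}/w=e^2E_1(2)=0.36132..$ Integration by parts gives $\int e^{-\eta}/w^2=\frac12-{\cal E}$ and $\int e^{-\eta}/w^3=\frac12{\cal E}-\frac18$. Hence $\beta=(4+6{\cal E})/8$, as stated in (\ref{reduced}).

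\end{document}
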